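# Solitons, shocks and phase transitions in the current statistics of the weakly asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cumulant generating function (CGF) of the integrated current in the weakly asymmetric exclusion process (WASEP) on the line, started from densities $\rho_1,\rho_2\in(0,1)$ on the two sides of the origin. The result holds for every value of the counting parameter, at every observation point, and for shocks as well as rarefaction fans. It is a max–min formula over two soliton rapidities, which we prove from the microscopic dynamics. For mirror-symmetric data we find the exact threshold at which the known soliton continuation fails and the symmetry breaks. For asymmetric data we prove that a first-order dynamical phase transition can occur.

**Introduction.** The macroscopic fluctuation theory [1] turns the large deviations of a diffusive gas into a variational problem, but few cases on the infinite line have been solved. For symmetric exclusion with two initial densities, the current statistics was found by Bethe ansatz [2], extended to a tracer [3], and recovered by inverse scattering [4]. Krajenbrink and Le Doussal [5] added a weak drive. Driven heat-conduction and zero-range models with localized initial data have been solved since [6].

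The formula of Ref. [5] comes from a first-cumulant approximation of a Fredholm determinant. It concerns a rarefaction fan, and it is only the main branch of the answer. Small currents require further branches, attributed to solitons. Ref. [5] proposes this continuation for mirror-symmetric data below a threshold in the drive, and leaves the other cases open. For shocks it gives the cumulants by analytic continuation. The analogous branch problem for the short-time KPZ equation produces a symmetry-breaking transition for Brownian data [7,8], and has been treated rigorously for wedge data [9].

In this Letter we determine which branch is realized in all cases. We start, like Ref. [5], from Aggarwal's determinant [10]. We read it as an average over a Schur measure, following Ref. [11]; see Ref. [12] for such an approach to large deviations at fixed asymmetry. The main new ingredient is an exact sum rule with positive terms, which selects the soliton without analytic continuation.

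Particles hop right at rate $R=1+\varepsilon\nu$ and left at rate $L=1-\varepsilon\nu$, with exclusion. Initially the sites $\le0$ and $>0$ are occupied independently with probabilities $\rho_1$ and $\rho_2$. We observe at time $T/\varepsilon^2$, with $T>0$, and at site $m=\lfloor X/\varepsilon\rfloor$. Let $\mathsf J$ count the particles that went from $(-\infty,0]$ to $(m,\infty)$, minus those that went from $(0,\infty)$ to $(-\infty,m]$. We study $J=\varepsilon\mathsf J$ through
$$\phi(P)=\lim_{\varepsilon\to0}\varepsilon\log\langle e^{P\mathsf J}\rangle .$$

**Main result.** First let $\nu>0$ and $0<\rho_2<\rho_1<1$. Put $\theta_i=\rho_i/(1-\rho_i)$, $\alpha=\theta_2/\theta_1<1$ and $y=v/(1+v)$, and define
$$f(v)=\frac{e^{-4\nu^2Ty(1-y)+2\nu Xy}}{(1-v/\theta_1)(1-\theta_2/v)},$$
$$S(v)=\frac{4\nu^2T}{1+v}+2\nu X\log(1+v)+\mathrm{Re}\Big[\mathrm{Li}_2\Big(\frac v{\theta_1}\Big)-\mathrm{Li}_2\Big(\frac{\theta_2}v\Big)\Big].$$
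Then $vS'(v)=\log|f(v)|$. On $(\theta_2,\theta_1)$, $f$ is positive and log-convex in $y$. Call its minimum $f_*$ and set $u_c=-1/f_*$.

The main-branch function $\gamma=2\nu\Psi$ of Ref. [5] is
$$\gamma(u)=-\oint_{C_0}\frac{dv}{2\pi iv}\,\mathrm{Li}_2(-uf(v)),\qquad p(u)=u\gamma'(u),$$
where $C_0$ is the image of a line $\mathrm{Re}\,y=c\in(\rho_2,\rho_1)$. The integral defines $\gamma$ for small $u$, and $\gamma$ extends analytically to $\mathbb C\setminus(-\infty,u_c]$ (Appendix B). Define
$$M(s)=\sup_{u>0}[s\log u-\gamma(u)]\quad(s\ge0),\qquad M(s)=\inf_{u_c<u<0}[s\log|u|-\gamma(u)]\quad(s\le0),$$
$$\zeta(P)=(1-e^{-P})(e^P-\alpha),\qquad Z(P)=\int_0^P\log|\zeta(P')|\,dP',$$
$$\mathcal A=S(v_+)-S(v_-)+M\big(P+\log(v_+/v_-)\big).$$

**Theorem 1.** *The limit $\phi(P)$ exists for all real $P$, and*
$$2\nu\phi(P)+Z(P)=\begin{cases}M(P),&P\ge0,\\[2mm]
\displaystyle\max_{0\le\sigma\le|P|}\ \ \min_{\substack{\theta_2\le v_-\le v_+\le\theta_1\\ v_+=e^\sigma v_-}}\mathcal A,&\log\alpha<P<0,\\[2mm]
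\displaystyle\max_{\theta_1\le v_+\le\theta_2e^{-P}}\ \ \min_{0<v_-\le e^Pv_+}\mathcal A,&P\le\log\alpha .\end{cases}\tag{1}$$

Shocks follow from an exact symmetry.

**Theorem 2.** *At every $\varepsilon$,*
$$\mathrm{Prob}_{\rho_2,\rho_1}(\mathsf J=n)=\frac{\alpha^n\,\mathrm{Prob}_{\rho_1,\rho_2}(\mathsf J=n)}{\langle\alpha^{\mathsf J}\rangle_{\rho_1,\rho_2}} .$$
*Consequently*
$$\phi_{\rho_2,\rho_1}(P)=\phi(P+\log\alpha)-\phi(\log\alpha),\qquad \phi(\log\alpha)=2\nu T(\rho_2-\rho_1)+X\log\frac{1-\rho_2}{1-\rho_1}.\tag{2}$$

The value of $\langle\alpha^{\mathsf J}\rangle$ is the known Rains–Emrah–Janjigian–Seppäläinen identity, in the form of Ref. [13]. At $\nu=0$, Eq. (2) reduces to the fluctuation relation of Ref. [2]. With a drive it shows that typical fluctuations of a shock lie on the soliton branch of the fan.

Negative $\nu$ follows from the reflection $(\nu,\rho_1,\rho_2,X,J)\to(-\nu,\rho_2,\rho_1,-X,-J)$.

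Equal densities give $\phi_{\rho,\rho}=\lim_{\delta\downarrow0}\phi_{\rho+\delta,\rho-\delta}$. Indeed, $\mathsf J$ increases with $\rho_1$ and decreases with $\rho_2$, so this case lies between a fan and a shock. The fan CGFs converge monotonically, hence locally uniformly by convexity. By (2) the shock CGFs have the same limit.

**Results for the integrated current.** At an optimum of (1), either $v_+=v_-$, which is the main branch of Ref. [5], or both rapidities solve $1+uf(v_\pm)=0$. In both cases
$$P=p(u)-\log\frac{v_+}{v_-},\qquad J=\phi'(P)=\frac1{2\nu}\log\frac u{\zeta(P)},\qquad\Phi(J)=PJ-\phi(P),\tag{3}$$
wherever $\phi$ is differentiable. When several solutions exist, (1) selects among them.

By the standard tilting argument, the Legendre transform $\Phi$ gives a large deviation upper bound for all currents. It gives the exact decay $e^{-\Phi(J)/\varepsilon}$ at each $J=\phi'(P)$.

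As a check, expand (3) at $u=0$ on the soliton branch. This gives
$$e^{-2\nu\phi'(\log\alpha)}+e^{-2\nu\phi'(0)}=\sum_{i=1,2}e^{-4\nu^2T\rho_i(1-\rho_i)+2\nu X\rho_i}.$$
This is the relation between the mean currents of the shock and the fan that the Hopf–Cole solution of the Burgers equation requires.

**Results for the tracer.** The last particle initially in $(-\infty,0]$ ends beyond $m$ exactly when $\mathsf J\ge1$. Its tail rate is therefore $\Phi(0;X)=-\min_P\phi(P;X)$, provided $\phi$ is differentiable near its minimum. By (2), the rate in a shock is that of the fan plus the explicit affine function $\phi(\log\alpha;X)$.

**Phase transitions.** Formula (1) decides when the soliton branch is singular.

**Theorem 3.** *Let $X=0$.*

*(i) Let $\rho_1+\rho_2=1$ and $\nu^2T\rho_1\rho_2\le1$. Then $\phi$ is differentiable on $\mathbb R$, and $J$ satisfies a full large deviation principle. Its rate function is given by (3), with $v_+v_-=1$ on the soliton branch, as proposed in Ref. [5].*

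*(ii) Let $\rho_1+\rho_2=1$ and $\nu^2T\rho_1\rho_2>1$. Then $\phi$ is not analytic on $P<\log\alpha$. On an interval of $P$ the symmetric continuation is strictly smaller than $\phi$, and the optima are mirror-image pairs with $v_+v_-\ne1$.*

*(iii) Fix $\rho_1\in(\frac12,1)$. If $\nu^2T$ is large enough and $\rho_2\le1/(\nu^2T)$, then $\phi$ has a corner at some $P<\log\alpha$.*

In case (iii) the current of the biased ensemble jumps as $P$ varies. By Theorem 2, the same transitions occur for shocks.

**Discussion and outlook.** We have obtained the whole CGF of the WASEP current for two-sided Bernoulli data. Two questions remain. At a corner, the CGF fixes only the convex envelope of the rate function across the jump, and we have not computed the rate function there. We have also proved uniqueness of the optimum in the middle line of (1) only for mirror-symmetric data. Theorem 1 does not depend on that uniqueness. It would be interesting to construct the optimal density histories from the Lax pair of Ref. [5].

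## End matter

### Appendix A. Six-vertex model and Schur measure

Put $q=L/R=e^{-\eta}$ and $\tau=(R-L)T/\varepsilon^2$. Then $\eta\simeq2\nu\varepsilon$, $\eta\tau\to4\nu^2T$ and $\eta m\to2\nu X$. We write $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$.

*A priori bound.* For each $P$,
$$\langle e^{P\mathsf J}\rangle\le e^{C/\varepsilon}.\tag{A1}$$
To see this, average the current over bonds with tent-shaped weights $w_x$ of width $1/\varepsilon$. This changes it by $O(1/\varepsilon)$. Let $n_x$ be the occupations. The generator multiplies the exponential of the average by $P\sum_xw_x(n_x-n_{x+1})+O(\varepsilon)$, which is $O(\varepsilon)$ after summation by parts. Multiplying by the time gives (A1).

The convex functions $\eta\log\langle e^{P\mathsf J}\rangle$ are therefore locally equi-Lipschitz. We may shift $P$ by $o(1)$ freely.

*Discretization.* Take a rectangle with $N$ rows and $N+m$ columns, and set $\beta=1-\tau/N$ and $\delta=(1-\beta)/(1-q\beta)$. A lone arrow entering a vertex goes straight with probability $\delta$ if it comes from the left, and $q\delta$ if it comes from below. Otherwise it turns. The left and bottom edges are occupied independently with odds $\theta_1$ and $\beta\theta_2$.

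Let $A,B,A',B'$ count the arrows on the left, bottom, right and top sides, and let $\mathsf J=A'-B=A-B'$. As $N\to\infty$, this converges in law to the exclusion current [14, Cor. 4]. The $O(1/N)$ shift of a density is immaterial, by monotonicity.

Exponential moments also converge. Each step along the diagonal changes $\mathsf J$ with conditional probability at most $\delta=O(1/N)$. Below, $N=N(\varepsilon)$ is so large that the limit $N\to\infty$ may be used in every estimate.

*Proof of Theorem 2.* Rotate a configuration by $180^\circ$, reverse its arrows, and exchange $\theta_1$ with $\theta_2$. This preserves $\mathsf J$ and exchanges the two kinds of turn. Their weights have ratio $(1-\delta)/(1-q\delta)=\beta$, and their numbers differ by $B'-B$. The powers of $\beta$ therefore cancel against those in the bottom odds.

The unnormalized weight is thus multiplied by $\theta_2^{A'-B}\theta_1^{B'-A}=\alpha^{\mathsf J}$. Comparing normalizations gives
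$$\langle\alpha^{\mathsf J}\rangle=\Big(\frac{1+\beta\theta_1}{1+\beta\theta_2}\Big)^{N+m}\Big(\frac{1+\theta_2}{1+\theta_1}\Big)^N .$$
Now let $N\to\infty$. ∎

*Schur measure.* Define positive specializations $\mathsf a,\mathsf b$ through the generating functions $\sum_nh_nv^n$ of their complete symmetric functions:
$$\Pi_{\mathsf a}(v)=\frac{(1+\beta v)^{N+m}}{(v/\theta_1;q)_\infty},\qquad\Pi_{\mathsf b}(v)=\frac{(1+v)^N}{(\theta_2v;q)_\infty}.$$
They contain the variables $a_k=q^k/\theta_1$ and $b_l=\theta_2q^l$, for $k,l\ge0$. Put $g(v)=v^{-N}\Pi_{\mathsf a}(v)/\Pi_{\mathsf b}(1/v)$.

Let $\mathbb P(\lambda)=s_\lambda(\mathsf a)s_\lambda(\mathsf b)/\Pi(\mathsf a;\mathsf b)$, and attach to $\lambda$ the points $x_i=q^{N+i-1-\lambda_i}$. Let $\chi$ be independent of $\mathsf J$, with law $(\alpha;q)_\infty\alpha^n/(q;q)_n$. Then
$$F(u):=\Big\langle\frac1{(-uq^{\mathsf J-\chi};q)_\infty}\Big\rangle=\mathbb E\prod_i\frac1{1+ux_i}.\tag{A2}$$

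This is a rewriting of Ref. [10, Thm. 4.5]. For small $\theta_2$ and large $\theta_1$, that theorem gives $F=\det(1+K_u)$ on the circle $|v|=q^{-1/4}$, with
$$K_u(v,v')=\int_{\frac12+i\mathbb R}\frac{ds}{2\pi i}\frac{\pi u^s}{\sin\pi s}\frac{g(v)}{g(q^sv)(q^sv-v')}.$$
Expand the integrand in powers $(q^sv)^j$. The $s$ integral produces $uq^j/(1+uq^j)$. Cyclicity turns the determinant into $\det(1-\frac{uq^j}{1+uq^j}K)$ on $\ell^2(\mathbb Z)$, where
$$K(j,j')=\oiint_{|w|<|v|}\frac{dv\,dw}{(2\pi i)^2}\frac{g(v)\,v^{j}}{g(w)\,w^{j'+1}(v-w)}.$$
This is the correlation kernel of the exponents $N+i-1-\lambda_i$ [15], which proves (A2) in this range. Both sides are analytic in $0<\theta_2<\theta_1$ and meromorphic in $u\ne0$, so (A2) holds throughout.

### Appendix B. Concentration

**Lemma 1.** *There is a measure $\varrho(dx)\le dx/x$ on $(0,\infty)$, with upper edge $f_*$, such that*
$$\int x^k\,d\varrho=\frac1k\oint_{C_0}\frac{dv}{2\pi iv}f^k\qquad(k>0).\tag{B1}$$
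*There are events $\mathcal G$ with $\eta\log\mathbb P(\mathcal G^c)\to-\infty$ on which*
$$\eta\sum_i\psi(x_i)=\int\psi\,d\varrho+o(1)$$
*whenever $\psi(x)/x$ is continuous on $[0,\infty)$ and $\psi=O(\log x)$ at infinity.*

*Step 1: traces.* Let $f_k(v)=g(v)/g(q^kv)$ and $\mathcal K_k(v,v')=f_k(v)/(v'-q^kv)$. Cyclicity and analyticity in $\theta_1,\theta_2$ give, for a polynomial $w=1+\sum_kw_kx^k$,
$$\mathbb E\prod_iw(x_i)=\det\Big(1+\sum_kw_k\mathcal K_k\Big),\qquad\mathbb E\sum_ix_i^k=\frac1{1-q^k}\oint\frac{dv}{2\pi iv}f_k.\tag{B2}$$
The contour encloses $0$, $-1$ and $\theta_2q^{-k}$, but not $\theta_1$ or $-1/(\beta q^k)$. The second formula holds for real $k>0$ with $\alpha<q^k$.

For fixed $k$ take the circle $q^{-d}C_0$, with $0<d<k$. On it $f_k\to f^k$ uniformly. Only the neighborhood of $v=-1$ needs care. With $a=q^{-d}$, $b=q^{k-d}$ and $y=c+i\kappa$, the exponential factor of $f_k$ has exponent
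$$-\frac{\tau(a-b)\,y(1-y)}{(1+(a-1)y)(1-(1-b)y)}.$$
For large $|\kappa|$ its real part is at most $-c'\kappa^2/(1+\eta^2\kappa^2)$. This dominates the logarithm of the remaining factors, which is $O(1+\eta\kappa^2/(1+\eta^2\kappa^2))$.

Hence the moments of $\eta\,\mathbb E\sum_i\delta_{x_i}$ converge to (B1), and they determine a limit $\varrho$. The density bound holds because the exponents are distinct integers. On the line through the minimum of $f$, $|f|$ is largest at the real point, so Laplace's method identifies the edge as $f_*$.

The kernel $1/(v'-q^kv)$ is the Cauchy projection followed by a dilation. Its norm is $O(1)$. Its trace norm is $O(1/\eta)$, since it factors into two Hilbert–Schmidt operators through an intermediate circle. Therefore
$$\eta\,\mathrm{Tr}\,\mathcal K_{k_1}\cdots\mathcal K_{k_n}\to\int x^{k_1+\dots+k_n}\,d\varrho .$$
Indeed, these bounds let us replace each $f_k$ by a uniformly close Laurent polynomial. In that case the trace is a geometric sum in the basis $v^j$, up to $O(1)$. Expanding the logarithm of (B2) gives, for small $|u|$,
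$$\eta\log\mathbb E\prod_iw(ux_i)\to\int\log w(ux)\,d\varrho.\tag{B3}$$

*Step 2: absence of zeros.* Suppose $w>0$ on $[0,\infty)$. In a small sector around $u>0$, the total variation of $x\mapsto\arg w(ux)$ is less than $\pi$. We claim that the expectation in (B3) has no zero there.

Restrict to partitions with at most $n$ rows. Up to a nonzero factor, the expectation is
$$\det\Big[\sum_dh_{d-i}(\mathsf a)\,W(d)\,h_{d-j}(\mathsf b)\Big]_{0\le i,j<n},\qquad W(d)=w(uq^{N+n-1-d}).$$
If it vanishes, some nonzero combination $\psi(d)$ of the $h_{d-j}(\mathsf b)$ makes $W\psi$ orthogonal to every $h_{d-i}(\mathsf a)$.

Both families are Chebyshev systems, since their maximal minors are strictly positive Schur functions. By the sign-change theorems of total positivity [16], for almost every $\vartheta$:

- $\mathrm{Re}(e^{i\vartheta}\psi)$ has at most $n-1$ sign changes;
- $\mathrm{Re}(e^{i\vartheta}W\psi)$ has at least $n$ sign changes.

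Averaging over $\vartheta$, the total turning angle of $\psi$ is at most $(n-1)\pi$, and that of $W\psi$ is at least $n\pi$. This is impossible, because $W$ turns by less than $\pi$. Hurwitz's theorem lets $n\to\infty$.

*Step 3: conclusion.* The trace-norm bound controls the real part of the left side of (B3) from above. By Step 2 and Vitali's theorem, (B3) extends to $u=1$. Apply it to arbitrary integer powers of $w$ and use Markov's inequality. Upward deviations of $\eta\sum_i\log w(x_i)$ are then superexponentially unlikely.

Given $\psi$, the Weierstrass theorem gives a polynomial $w$ with $w(0)=1$, $\log w\ge\psi$, and $\int(\log w-\psi)\,d\varrho$ arbitrarily small. Here one adds a high power of $x$, negligible on $(0,f_*]$, to control large $x$. Apply this to $\pm\psi$ and take a diagonal sequence. ∎

It follows that $\gamma(u)=\int\log(1+ux)\,d\varrho$, which is the stated continuation, and that $0<up'(u)\le1$ for $u>0$. We also need
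$$p(u)\to\infty,\qquad\log u-p(u)\to\infty\qquad(u\to\infty).\tag{B4}$$
Both functions are nondecreasing. As $k\to0$, (B1) gives
$$\int_0^\infty u^{-k-1}p(u)\,du=\frac\pi{\sin\pi k}\int x^k\,d\varrho=k^{-2}\Big(1-\sqrt{4\nu^2Tk/\pi}+o(\sqrt k)\Big).$$
This rules out both $p\le C$ and $p\ge\log u-C$.

### Appendix C. The range $P>\log\alpha$

*Positive $P$.* With $s=P/\eta$, the Mellin transform of (A2) is
$$\int_0^\infty u^{s-1}F(u)\,du=\langle e^{P\mathsf J}\rangle\,\frac{(\alpha;q)_\infty}{(\alpha e^{-P};q)_\infty}\int_0^\infty\frac{u^{s-1}\,du}{(-u;q)_\infty}.$$
Lemma 1 gives $\eta\log F\to-\gamma$. The tails are controlled by $F\le1$ and by $F\le e^{C/\eta}u^{-2s}$, which follows from (A1).

By Laplace's method, $\eta\log$ of the left side tends to $M(P)$. The two explicit factors on the right contribute $Z(P)$. This proves the first line of (1).

*Negative $P$.* Let $P=-\eta n>\log\alpha$. Differentiating (A2) $n$ times at $u=0^+$ gives
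$$\langle q^{n\mathsf J}\rangle=(q;q)_n\prod_{i=1}^n(1-\alpha q^{-i})\ \mathbb E\,h_n(x).\tag{C1}$$
The prefactor contributes $-Z(P)$.

We first show that, for $\eta k\to\sigma\in(0,|\log\alpha|)$,
$$\eta\log\mathbb E\,x_1^k\to W(\sigma):=\min_{\theta_2e^\sigma\le v\le\theta_1}[S(v)-S(ve^{-\sigma})].\tag{C2}$$
Since $x_1^k\le\sum_ix_i^k\le x_1^k/(1-q^k)$, we may use (B2). Put $z=q^k$ and $\xi=(1+v)/(1+zv)$. In the variable $\xi$, the form $f_k\,dv/v$ is a positive constant times
$$\xi^me^{\tau(z\xi+1/\xi)/(1-z)}\ \prod_{i=1}^k\frac{1-z\xi}{1-c_i\xi}\,\frac{1-1/\xi}{1-c_i'/\xi}\ \frac{d\xi}{(\xi-1)(1-z\xi)},$$
with $c_i>z$ and $c'_i>1$.

Every factor has nonnegative Laurent coefficients on the annulus corresponding to $\theta_2/z<v<\theta_1$. So the integral is the minimum of the integrand on the positive axis, times the probability that a centered sum of independent integer variables vanishes. That sum has variance $O(1/\eta)$ and contains Poisson terms of mean of order $1/\eta$. The probability is thus at least $c\sqrt\eta$, which proves (C2). Convexity in $k$ makes the convergence uniform down to $\sigma=0$.

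Next let $\bar x=\max(x_1,f_*)$. On $\mathcal G$,
$$\eta\log h_n(x)=\max_{0\le\sigma\le|P|}[\sigma\log\bar x+M(P+\sigma)]+o(1).\tag{C3}$$

For the upper bound, use $h_n\le z^{-n}\prod_i(1-zx_i)^{-1}$ with $z\le(1-\delta')/\bar x$. Only $o(1/\eta)$ points exceed $f_*$, and each contributes a bounded factor. Optimize over $z$, let $\delta'\to0$, and apply convex duality.

For the lower bound, use $h_n\ge x_1^kh_{n-k}$ and $x_1\ge f_*-o(1)$. Discard the points above $f_*$ in $h_{n-k}$. The resulting sequence is log-concave, with generating function $e^{-(\gamma(-z)+o(1))/\eta}$ for $z<1/f_*$. Its exponent is therefore $M(P+\sigma)$ when $P+\sigma>p(u_c)$. Beyond that point $M$ is linear, and further powers of $x_1$ supply the bound.

Off $\mathcal G$, use $h_n\le(2x_1)^ne^{C/\eta}$. Hölder's inequality and (C2), at an exponent slightly larger than $n$, show that $\mathcal G^c$ is negligible. Finally, average (C3) using (C2) and $W(\sigma)\ge\sigma\log f_*$. This proves the second line of (1).

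### Appendix D. The range $P\le\log\alpha$

Here the moments of $q^{\mathsf J-\chi}$ diverge, and we use the residues of (A2) instead.

*First-row expansion.* For a partition $\mu$ and $d\in\mathbb Z$, let $s_{(d,\mu)}$ be the Jacobi–Trudi determinant with first row $d$. It is zero or a signed Schur function. Its generating function in $d$ is $\Pi_{\mathsf a}(v)s_\mu(\mathsf a-1/v)$ [17].

Sum the residues at $v=1/a_k$, and do the same for $\mathsf b$. With $u=-q^{d-N}$ this gives
$$s_{(d,\mu)}(\mathsf a)=\theta_1^{-d}\,\mathcal U_\mu(u),\qquad\mathcal U_\mu(u)=\sum_kr_ku^ks_\mu(\mathsf a\setminus a_k),$$
$$s_{(d,\mu)}(\mathsf b)=\theta_2^{d}\,\mathcal V_\mu(u),\qquad\mathcal V_\mu(u)=\sum_lr'_lu^ls_\mu(\mathsf b\setminus b_l).$$
Here $r_k=q^{Nk}|\Pi_{\mathsf a\setminus a_k}(1/a_k)|$ and $r'_l=q^{Nl}|\Pi_{\mathsf b\setminus b_l}(1/b_l)|$. The remaining points of $(d,\mu)$ are $qx_i(\mu)$.

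**Lemma 2.** *$D_\mu(u)=\mathcal V_\mu(u)/\prod_i(1+uqx_i(\mu))$ is a polynomial with nonnegative coefficients.*

*Proof.* Put $\mathcal N_c(Z)=\prod_{0\le i<c}(1-Zq^{-i})$. For every integer $d$,
$$h_{d-j}(\mathsf b)=\theta_2^d\,\frac{(q^{d+1};q)_\infty}{(q;q)_\infty}\sum_c\binom N{c-j}\theta_2^{-c}\,\mathcal N_c(q^d).$$
The coefficient matrix in $(j,c)$ is totally nonnegative.

Take $n$ at least the length of $\mu$, and put $Z_0=-uq^{N+n}$ and $Z_i=q^{\mu_i+n-i}$. By Cauchy–Binet, $\mathcal V_\mu/(qZ_0;q)_\infty$ is, up to a constant, a nonnegative combination of determinants $\det[\mathcal N_{c_j}(Z_i)]_{i,j=0}^n$ with $c_0<\dots<c_n$.

Divide each column by its top entry and subtract neighboring columns. The identity
$$\frac{\mathcal N_{c+1}(Z)}{\mathcal N_{c+1}(Z_0)}-\frac{\mathcal N_c(Z)}{\mathcal N_c(Z_0)}=(Z_0-Z)\,q^{-c}\frac{\mathcal N_c(Z)}{\mathcal N_{c+1}(Z_0)}$$
turns such a determinant into
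$$\prod_{i=1}^n(Z_0-Z_i)\sum_{c_{j-1}\le c'_j<c_j}\mathcal N_{c_0}(Z_0)\prod_{j=1}^n\frac{q^{-c'_j}\mathcal N_{c_j}(Z_0)}{\mathcal N_{c'_j+1}(Z_0)}\ \det[\mathcal N_{c'_j}(Z_i)]_{i,j=1}^n .$$

The first product, together with $(qZ_0;q)_\infty$, is proportional to $\prod_i(1+uqx_i(\mu))$. Each remaining function of $Z_0$ is a product of factors $1+cu$ with $c>0$. The last determinants have a common sign, since $\mathcal N_c(q^d)=(q;q)_d/(q;q)_{d-c}$ makes them multiples of skew Schur functions of $(1,q,q^2,\dots)$. Finally, $\mathcal V_\mu(0)>0$ fixes the overall sign. ∎

*Two exact identities.* Define the nonnegative numbers
$$\omega_{kj}(\mu)=\frac{\alpha^Nr_k\,s_\mu(\mathsf a\setminus a_k)}{\Pi(\mathsf a;\mathsf b)}\,[u^j]D_\mu(u),\qquad\Omega_{kj}=\sum_\mu\omega_{kj}(\mu).$$
Let $\mathbb P_{kl}$ be the Schur measure with $a_k$ and $b_l$ removed, and let $e_n$ be the elementary symmetric functions. The coefficient of $u^l$ in $D_\mu\prod_i(1+uqx_i)=\mathcal V_\mu$ gives the sum rule
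$$\sum_{j\le l}\omega_{kj}(\mu)\,e_{l-j}(qx(\mu))=c_{kl}\,\mathbb P_{kl}(\mu).\tag{D1}$$
The Cauchy identity evaluates the constant:
$$c_{kl}=\frac{\big|(1-a_kv)g(v)\big|_{v\to1/a_k}\ \big|(1-b_l/v)/g(v)\big|_{v\to b_l}}{1-\alpha q^{k+l}}.$$

Now multiply (A2) by $1+uq^{N-d}$ and let $u\to-q^{d-N}$. The right side becomes
$$\frac{\alpha^d}{\Pi(\mathsf a;\mathsf b)}\sum_\mu\mathcal U_\mu D_\mu=\alpha^{d-N}\sum_{k,j}\Omega_{kj}u^{k+j}.$$
The last series is entire, because $\Omega_{kj}\le c_{kj}$ by (D1).

On the left, the contributing terms have $\mathsf J-\chi=N-d-i$ with $i\ge0$. They give
$$\frac{(\alpha;q)_\infty}{(q;q)_\infty^2}\sum_{i\ge0}\frac{(-1)^iq^{i(i+1)/2}}{(q;q)_i}\Big\langle\alpha^{\mathsf J+d-N+i}(-uq^{\mathsf J+i+1};q)_\infty\Big\rangle .$$
Expand in $u$ and sum over $i$, using Euler's formula twice. After removing $\alpha^{d-N}$, we have two entire functions that agree on a sequence tending to $0$. Their coefficients therefore agree:
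$$\frac{(\alpha;q)_\infty(\alpha q^{n+1};q)_\infty\,q^{n(n+1)/2}}{(q;q)_\infty^2\,(q;q)_n}\,\big\langle(\alpha q^n)^{\mathsf J}\big\rangle=\sum_{k+j=n}\Omega_{kj}.\tag{D2}$$

*Asymptotics.* Put $r=\eta n$, $\kappa=\eta k$, $\ell=\eta l$, $t=\eta j$ and $P=\log\alpha-r$. Riemann sums show that the prefactor in (D2) contributes $Z(P)$. They also give, uniformly on compact sets,
$$\eta\log c_{kl}\to A(\kappa)+B(\ell),\qquad A(\kappa)=S(\theta_1e^\kappa),\qquad B(\ell)=-S(\theta_2e^{-\ell}).$$

By the branching rule, $\mathbb P$ and $\mathbb P_{kl}$ can be coupled so that $\lambda_{i+2}\le\mu_i\le\lambda_i$. So the convergence of $\eta\sum_i\log(1+uqx_i(\mu))$ to $\gamma(u)$ holds outside a superexponentially unlikely set, uniformly in $k,l$. Call the complement of that set $\mathcal G'$. Log-concavity of $e_n$ and (B4) give
$$\eta\log e_n(qx(\mu))=-M(\eta n)+o(1)\quad\text{on }\mathcal G',$$
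uniformly for bounded $\eta n$.

For the upper bound, keep a single term of (D1). On $\mathcal G'$ use any $l\ge j$, and off $\mathcal G'$ use $l=j$. This yields
$$\eta\log\Omega_{kj}\le A(\kappa)+H(t)+o(1),\qquad H(t)=\inf_{\ell\ge t}[B(\ell)+M(\ell-t)].\tag{D3}$$

For the lower bound, fix $\ell>0$ and sum (D1) over $\mathcal G'$. There are only $O(1/\eta)$ values of $j$, so one of them satisfies
$$\eta\log\Omega_{kj}\ge A(\kappa)+B(\ell)+M(\ell-\eta j)-o(1).$$
Let $t$ be a limit point of $\eta j$. Comparison with (D3) shows that $\ell$ attains the infimum defining $H(t)$.

Since $M'(0^+)=-\infty$, this minimum is interior, and $B'(\ell)+M'(\ell-t)=0$. This determines $t$ uniquely:
$$t=t(\ell):=\ell-p(u),\qquad u=1/|f(\theta_2e^{-\ell})|.\tag{D4}$$
The function $t(\ell)$ is continuous and vanishes at $0^+$. It tends to infinity by (B4), since $\log u=\ell+o(1)$ for large $\ell$. So it takes every positive value. For every $t>0$ the infimum is attained, and (D3) is saturated at some $j$ with $\eta j\to t$. For $t=0$, use $\Omega_{k0}=c_{k0}$.

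Inserting these bounds in (D2) gives
$$2\nu\phi(P)+Z(P)=\max_{0\le\kappa\le r}[A(\kappa)+H(r-\kappa)].\tag{D5}$$
With $v_+=\theta_1e^\kappa$ and $v_-=\theta_2e^{-\ell}$, this is the third line of (1). ∎

### Appendix E. Proof of Theorem 3

Each $\ell$ is a minimizer for $t(\ell)$, and $M$ is strictly convex. Comparing two such minimizers shows that $t(\ell)$ is nondecreasing. Being analytic and nonconstant, it is strictly increasing. Hence
$$H'(t(\ell))=B'(\ell)=-\log u,\qquad H''=\frac{B''}{1+B''\,up'(u)}.\tag{E1}$$
Both $A'$ and $H'$ tend to $+\infty$ at $0$. The maximizers in (D5) are therefore interior, and satisfy $A'=H'$ and $A''+H''\le0$.

*Symmetric data.* Put $w=\rho_1-\frac12$ and $\xi=(y-\frac12)^2$. Then $f=(\frac14-\xi)G(\xi)$, with $G\propto e^{4\nu^2T\xi}/(w^2-\xi)$, and $A''(\kappa)=B''(\kappa)$. On $w^2<\xi<\frac14$,
$$\frac{d\log|f|}{d\xi}=4\nu^2T-\frac{\frac14-w^2}{(\frac14-\xi)(\xi-w^2)}.$$
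The maximum of this expression is $4[\nu^2T-1/(\rho_1\rho_2)]$.

*(i)* Here $A$ and $H$ are strictly concave. So the optimum for $P<\log\alpha$ is unique, and hence symmetric.

In the middle range put $u=-z$. Let $\xi_+\in(0,w^2)$ solve $zf=1$, and put $L_+=v\partial_v\log f(v_+)$. Along the soliton branch,
$$\frac{dP}{d\log z}=\frac2{L_+}-I,\qquad I=\int_{\mathbb R}\frac{dk}{2\pi}\frac{G(-k^2)}{f(\xi_+)-f(-k^2)},$$
where $f$ is regarded as a function of $\xi$.

For $\xi<\xi_+$ we have $G(\xi_+)/G(\xi)\ge1+(\xi_+-\xi)(G'/G)(\xi_+)$. It follows that
$$\frac{f(\xi_+)-f(\xi)}{G(\xi)}\ge(\xi_+-\xi)\,\frac{f'(\xi_+)}{G(\xi_+)},$$
and therefore $I\le G(\xi_+)/(2\sqrt{\xi_+}\,f'(\xi_+))=1/L_+$.

So $P$ is strictly monotone along this branch and covers $(\log\alpha,p(u_c))$ once. The main branch covers $P\ge p(u_c)$. The optimum is thus unique for every $P$.

The slope in (3) is continuous at $p(u_c)$. It is also continuous at $P=0$ and $P=\log\alpha$, where $u$ and $\zeta$ both have simple zeros. The Gärtner–Ellis theorem completes the proof.

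*(ii)* The symmetric critical point $\kappa=\ell$ has $r=\ell+t(\ell)$, so $dr/d\ell\ge1$. It defines an analytic function $\phi_{\rm sym}$ on $P<\log\alpha$. For small $r$, strict concavity gives $\phi=\phi_{\rm sym}$.

On the nonempty interval where $A''=B''>0$, (E1) gives $A''+H''>0$. The symmetric point is then a strict local minimum in (D5), so $\phi>\phi_{\rm sym}$. Hence $\phi$ is not analytic. The exchange $\kappa\leftrightarrow\ell$ maps maximizers to maximizers.

*(iii)* For $0<y<\rho_2$,
$$\partial_y\log|f|>\frac1y+\frac1{\rho_2-y}-4\nu^2T\ge0.$$
So $B$ and $H$ are strictly concave.

Fix $y_0\in(\rho_1,1)$, with corresponding value $\kappa_0$, and let $\nu^2T\to\infty$. At a critical point with $\kappa=\kappa_0$:

- $u$ is of order $e^{4\nu^2Ty_0(1-y_0)}$;
- $up'(u)\le u\int x\,d\varrho=O(ue^{-\nu^2T})\to0$;
- $|f(v_-)|=1/u\to0$, which forces $y_-/\rho_2\to0$ and hence $B''\to-1$.

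Thus $H''\to-1$, while $A''(\kappa_0)\to+\infty$. So for large $\nu^2T$, $\kappa_0$ is not a maximizer for any $r$.

For small $r$, all maximizers lie below $\kappa_0$. For large $r$ they lie above it, because $\kappa\le\kappa_0$ bounds $u$, hence $\ell$, hence $r$. The sets of $r$ admitting a maximizer below and above $\kappa_0$ are closed and cover $(0,\infty)$, so they intersect.

At a common point there are two maximizers with different $t$. By strict concavity they have different slopes $H'(t)$, so $\phi$ has a corner. ∎

## References

[1] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Rev. Mod. Phys. **87**, 593 (2015).

[2] B. Derrida and A. Gerschenfeld, J. Stat. Phys. **136**, 1 (2009); **137**, 978 (2009).

[3] T. Imamura, K. Mallick and T. Sasamoto, Phys. Rev. Lett. **118**, 160601 (2017).

[4] K. Mallick, H. Moriya and T. Sasamoto, Phys. Rev. Lett. **129**, 040601 (2022).

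[5] A. Krajenbrink and P. Le Doussal, arXiv:2505.12034.

[6] B. Meerson, arXiv:2611.31303; arXiv:2612.20705.

[7] M. Janas, A. Kamenev and B. Meerson, Phys. Rev. E **94**, 032133 (2016).

[8] A. Krajenbrink and P. Le Doussal, Phys. Rev. E **96**, 020102 (2017).

[9] L.-C. Tsai, arXiv:2204.00614.

[10] A. Aggarwal, arXiv:1608.04726.

[11] A. Borodin, arXiv:1608.01553; A. Borodin and G. Olshanski, arXiv:1608.01564.

[12] S. Das, Y. Liao and M. Mucciconi, arXiv:2407.08530.

[13] B. Landon and P. Sosoe, arXiv:2308.16812.

[14] A. Aggarwal, arXiv:1607.08683.

[15] A. Okounkov, Selecta Math. **7**, 57 (2001).

[16] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[17] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. I.5.
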